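\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sh}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\iu}{\mathtt{i}}
\newcommand{\Gg}{\widehat{\Gamma}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\Ang}[1]{\left\langle #1\right\rangle}
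\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{Im}

\title[Gamma conjectures for finite quotients]{Gamma conjectures for finite quotients of Grassmannians and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Gamma Conjectures I and II for the Fano orbifold $[G(r,N)/\Pi]$, where $\Pi$ is an arbitrary finite group acting on the Grassmannian through $PGL_N$. The case of the trivial group is the theorem of Galkin, Golyshev and Iritani. We also prove Gamma Conjecture I for the corresponding quotients of all flag varieties $G/P$. For these orbifolds we confirm the guess that the multiplicity of the largest eigenvalue is the number of irreducible representations of the orbifold fundamental group. The main tool is a shift operator attached to a rational cocharacter. It identifies a twisted sector with the equivariant quantum connection at a rational value of the equivariant parameter.
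\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gamma class of a quotient}
Let a finite group $\Pi$ act on a Fano manifold $F$ of dimension $n$, and let $X=[F/\Pi]$ be the quotient orbifold. We write $H(\cdot)$ for even cohomology with complex coefficients. The Chen--Ruan cohomology of $X$ is
\[
H(X)=\Bigl(\bigoplus_{g\in\Pi}H(F^g)\Bigr)^{\Pi}.
\]
Over the fixed locus $F^g$, an equivariant vector bundle $E$ splits into subbundles $E_f$, $0\le f<1$, on which $g$ acts by $e^{2\pi\iu f}$. Following Iritani \cite{Iritani09} (see also \cite{KKP}), the Gamma class and the modified Chern character are the elements of $H(X)$ with components
\begin{equation}\label{eq:Gamma}
(\Gg_X)_g=\prod_f\prod_{\delta}\Gamma(1-f+\delta),\qquad
\Ch(E)_g=\sum_f e^{-2\pi\iu f}\sum_{\varepsilon}e^{2\pi\iu\varepsilon}.
\end{equation}
Here $\delta$ runs over the Chern roots of $(TF)_f$, and $\varepsilon$ over those of $E_f$. The class $\Gg_X\Ch(E)$ determines a flat section $\Phi(E)$ of the quantum connection
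\begin{equation}\label{eq:nabla}
\nabla_{z\partial_z}=z\frac{\partial}{\partial z}-\frac1z(c_1(X)\star)+\mu
\end{equation}
through its behaviour at $z=\infty$ (see \S\ref{subsec:framing}).

\subsection{Gamma conjectures}\label{subsec:conj}
The conjectures of Galkin, Golyshev and Iritani \cite{GGI} predict how the sections $\Phi(E)$ behave at the irregular singular point $z=0$. Let $T$ be the spectral radius of $(c_1(X)\star)$. Let $\cA$ be the space of flat sections $y$ for which $e^{T/z}y(z)$ has at most polynomial growth as $z\to+0$.

For a manifold, Gamma Conjecture I says that $\cA$ is spanned by $\Phi(\cO)$, provided that Property $\cO$ holds. Property $\cO$ requires, among other things, that $T$ be a simple eigenvalue. For an orbifold $T$ need not be simple. On the basis of the example $[\PP^2/(\Z/3\Z)]$, it is suggested in \cite[\S3.1]{GGI} that its multiplicity is the number of irreducible representations of $\pi_1^{\rm orb}(X)$. This group is $\Pi$ in our setting, because $F$ is simply connected. We therefore say that $X$ satisfies \emph{Gamma Conjecture I} if
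\begin{itemize}
\item $T$ is an eigenvalue whose multiplicity is the number of irreducible representations $R$ of $\Pi$, and
\item the sections $\Phi(\cO\otimes R)$ form a basis of $\cA$.
\end{itemize}

When the quantum product is semisimple, each admissible phase determines an \emph{asymptotic basis} of flat sections (see \S\ref{subsec:asymptotic}). \emph{Gamma Conjecture II}, a refinement of Dubrovin's conjecture \cite{Dubrovin}, says that this basis is $\{\Phi(E_a)\}$ for a full exceptional collection $\{E_a\}$ in $D^b_{\rm coh}(X)$.

\subsection{Gamma conjectures for quotients of Grassmannians}
The main theorem of \cite{GGI} establishes both conjectures for the Grassmannian $\GG=G(r,N)$. We extend it to all finite groups of projective transformations. Let $U$ be the tautological bundle on $\GG$ and $S^\nu$ the Schur functor.

\begin{theorem}[Theorem \ref{thm:G}]\label{thm:introG}
Let $\Pi\to PGL_N$ be any homomorphism from a finite group, and put $\tPi=\Pi\times_{PGL_N}SL_N$. The quantum cohomology of $X=[\GG/\Pi]$ is semisimple, and Gamma Conjectures I and II hold for $X$. For each admissible phase there is an integer $k$ such that the asymptotic basis is given by a mutation of the collection
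\[
\{S^\nu U^*\otimes\cO(k)\otimes R\}.
\]
Here $\nu$ runs over the partitions in an $r\times(N-r)$ rectangle, and $R$ over the irreducible representations of $\tPi$ for which the centre of $SL_N$ acts trivially on the tensor product.
\end{theorem}

The group need not be abelian, need not act faithfully and need not lift to $SL_N$. If $N\ne 2r$, every automorphism of $\GG$ comes from $PGL_N$, so the theorem applies to every orbifold whose universal cover is $\GG$. The first conjecture can be proved in all Lie types.

\begin{theorem}[Theorem \ref{thm:I}]
Let $F=G/P$ be a flag variety of a simple group $G$, and let a finite group $\Pi$ act on $F$ through the adjoint group of $G$. Then $(c_1\star)$ has the same eigenvalues for $[F/\Pi]$ as for $F$, and $[F/\Pi]$ satisfies Gamma Conjecture I.
\end{theorem}

Two cases are not settled here. When $N=2r$, we do not treat groups containing a duality of $\GG$. For quotients of other flag varieties, we only reduce Gamma Conjecture II to a statement about equivariant flat sections on $F$ (Theorem \ref{thm:transfer}).

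\subsection{Twisted sectors and equivariant parameters}
An element $g$ of finite order in a connected group can be written as $\exp(-2\pi\iu\theta)$ with $\theta$ a rational cocharacter. We count sections of the $F$-bundle over a weighted projective line defined by $\theta$. This gives an operator $\Sh_\theta$ which carries the twisted sector of $g$ to the equivariant theory of $F$ at the parameter $\eta=\theta z$, and which respects the Gamma classes (Proposition \ref{prop:shift}). As $z\to0$ the equivariant parameter disappears. Every twisted sector therefore has the same exponents as $F$.

The eigenvalues of $(c_1(X)\star)$ are then highly degenerate, and the connection \eqref{eq:nabla} does not determine the asymptotic basis by itself. We also need the idempotents of the quantum product, which involves products of sectors of elements that do not commute. They are supplied by the following result.

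\begin{theorem}[see Theorem \ref{thm:ring} for the general statement]
Let a simply connected semisimple group $G$ act on a Fano manifold $F$, and let $\Pi\subset G$ be a finite subgroup. Then the quantum cohomology algebra of $[F/\Pi]$ at $\tau=0$ is the tensor product of that of $F$ with the centre of the group algebra $\C[\Pi]$.
\end{theorem}

\subsection{Earlier work}
The following results are the closest to ours, or are used in the proofs.
\begin{itemize}
\item For manifolds, Property $\cO$ and Gamma Conjecture I were proved for all $G/P$ by Cheong--Li \cite{CheongLi} and Chow \cite{Chow}; we use both results. Gamma Conjecture I fails for some other Fano manifolds \cite{GHIKLS}. Gamma Conjecture II is known for Grassmannians \cite{GGI,CDG}, toric Fano manifolds \cite{FangZhou}, quadrics \cite{HuKe}, del Pezzo surfaces \cite{HKLSu} and Milnor hypersurfaces \cite{HKLSong}.
\item For orbifolds, Iritani \cite{Iritani09} identified the Gamma lattice with the lattice of Lefschetz thimbles in the toric case. Orbifold projective lines were studied by Iwaki--Takahashi \cite{IT} and Milanov--Shen--Tseng \cite{MST}. The quantum cohomology of $[\mathrm{pt}/\Pi]$ was computed by Jarvis--Kimura \cite{JK}.
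\item The Stokes bases of the equivariant quantum differential equation were found by Tarasov--Varchenko \cite{TV} for projective spaces and by Cotti--Varchenko \cite{CV} for Grassmannians. The computation in \S\ref{subsec:P}--\ref{subsec:Satake} is a version of theirs and of the one in \cite{GGI}.
\item Counting sections of fibrations, and the gluing rule for such counts, go back to Seidel \cite{Seidel} and McDuff \cite{McDuff}; Tseng--Wang \cite{TW} gave an orbifold version. For integral cocharacters, shift operators and their relation to Gamma functions are due to Okounkov--Pandharipande \cite{OP}, Braverman--Maulik--Okounkov \cite{BMO} and Iritani \cite{Iritani17}. Our Proposition \ref{prop:shift} adapts their localization argument to rational cocharacters.
\end{itemize}

\subsection{Plan of the paper}
In \S\ref{sec:background} we fix conventions and show that Gamma Conjecture II can be checked along a single ray. In \S\ref{sec:ring} we compute the quantum product of a quotient. In \S\ref{sec:shift} we construct the shift operators and use them to transfer asymptotics from $F$ to $X$. Gamma Conjecture I for quotients of flag varieties is proved in \S\ref{sec:I}, and both conjectures for quotients of Grassmannians in \S\ref{sec:G}.

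\section{Quantum connection of a quotient and its solutions}\label{sec:background}

\subsection{Quantum cohomology}
Throughout, $G$ is a simply connected semisimple group acting on a Fano manifold $F$, and $Z\subset G$ is a central subgroup which acts trivially. The finite group $\Pi$ acts through a homomorphism $\Pi\to G/Z$. We put
\[
\tPi=\Pi\times_{G/Z}G,\qquad X=[F/\Pi].
\]
A lift of $g\in\Pi$ to $\tPi$ is denoted by $\tg$, and so is its image in $G$.

The pairing on $H(X)$ is
\[
(a,b)_X=\frac1{|\Pi|}\sum_{g\in\Pi}\int_{F^g}a_g\cup b_{g^{-1}}.
\]
On a class of degree $2p$ on a component of $F^g$, the grading operator $\mu$ acts by $p+\sum_f f\operatorname{rk}(TF)_f-n/2$. The symbol $\star$ always denotes the quantum product at $\tau=0$, which is given by $(a\star b,c)_X=\sum_d\Ang{a,b,c}_{0,3,d}$; see \cite{AGV}. The sum is finite because $-K_F$ is ample.

\subsection{Flat sections attached to vector bundles}\label{subsec:framing}
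Define $S(z)$ by
\begin{equation}\label{eq:S}
(S(z)a,b)_X=(a,b)_X+\sum_{d\ne0}\Ang{\frac{a}{-z-\psi},\,b}_{0,2,d}.
\end{equation}
A twisted curve of genus zero with two markings has cyclic fundamental group. Hence $S$ is induced by operators $S_g$ on the spaces $H(F^g)$, and $S_g$ depends only on the action of the cyclic group $\langle g\rangle$. With $\rho=(c_1(X)\cup)$, put
\[
\Phi(E)=(2\pi)^{-n/2}S(z)z^{-\mu}z^{\rho}\bigl(\Gg_X\Ch(E)\bigr).
\]
This is a function on the universal cover of $\C^\times$. By \cite[\S\S2.3--2.4]{Iritani09}, the section $\Phi(E)$ is flat for \eqref{eq:nabla}, the adjoint of $S(-z)$ is $S(z)^{-1}$, and
\begin{equation}\label{eq:Euler}
[\Phi(E),\Phi(E'))=\chi(E,E'),\qquad\text{where } [y,y'):=(y(e^{-\pi\iu}z),y'(z))_X.
\end{equation}

\subsection{Asymptotic basis}\label{subsec:asymptotic}
Suppose that $\star$ is semisimple. Let $\Psi_1,\dots,\Psi_M$ be the \emph{normalized idempotents}, that is, the primitive idempotents rescaled to have $(\Psi_a,\Psi_a)_X=1$. They are defined up to sign. Write $c_1(X)\star\Psi_a=u_a\Psi_a$. For $\phi\in\R$ put $h(u)=\im(e^{-\iu\phi}u)$. The phase $\phi$ is \emph{admissible} if $h(u_a)=h(u_b)$ implies $u_a=u_b$.

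For an admissible phase there are unique flat sections $y_1,\dots,y_M$ such that, for some $\epsilon>0$,
\[
e^{u_a/z}y_a(z)\to\Psi_a\qquad\text{as $z\to0$ in the sector }|\arg z-\phi|<\tfrac\pi2+\epsilon.
\]
They form the \emph{asymptotic basis}. The Stokes matrix $[y_a,y_b)$ satisfies
\begin{equation}\label{eq:Stokes}
[y_a,y_a)=1,\qquad [y_a,y_b)=0\quad\text{if $a\ne b$ and }h(u_a)\le h(u_b).
\end{equation}
These facts are proved in \cite[\S\S2.4--2.6]{GGI}, with repeated eigenvalues allowed. At a single point the proofs use only the Frobenius manifold structure on its formal neighbourhood, so they apply to $X$.

\subsection{A criterion along one ray}

\begin{lemma}\label{lem:ray}
Let $\star$ be semisimple and $\phi$ admissible. Suppose that $K_1,\dots,K_M$, taken in some order, form a full exceptional collection on $X$, and that
\[
e^{u_a/z}\Phi(K_a)\to\Psi_a\qquad\text{as $z\to0$ along the ray }\arg z=\phi+\tfrac\pi2.
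\]
Then the asymptotic basis is $\{\Phi(E_a)\}$ for a mutation $\{E_a\}$ of this collection.
\end{lemma}

\begin{proof}
Choose the numbering so that $h(u_1)\ge\dots\ge h(u_M)$. It need not be the order of the collection. On the ray we have $|e^{-u/z}|=e^{-h(u)/|z|}$. Expanding $\Phi(K_a)$ in the basis $\{y_b\}$ and comparing leading terms, we find
\[
\Phi(K_a)\in y_a+\operatorname{span}\{y_b: h(u_b)>h(u_a)\}.
\]
In particular $\Phi(K_1),\dots,\Phi(K_a)$ and $y_1,\dots,y_a$ span the same space $V_a$.

Move $K_M$ to the right end of the collection by right mutations, which leave the other objects unchanged. Then move $K_{M-1}$ to position $M-1$, and continue in this way. We obtain a full exceptional collection $(E_1,\dots,E_M)$ with $\Phi(E_a)\in\Phi(K_a)+V_{a-1}$. Thus $\Phi(E_a)-y_a$ lies in $V_{a-1}$. We have $[\Phi(E_a),V_{a-1})=0$ by \eqref{eq:Euler} and $[y_a,V_{a-1})=0$ by \eqref{eq:Stokes}. The form $[\cdot,\cdot)$ is non-degenerate on $V_{a-1}$, again by \eqref{eq:Stokes}. Therefore $\Phi(E_a)=y_a$.
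\end{proof}

\section{Quantum cohomology of a quotient}\label{sec:ring}

\subsection{Statement}

\begin{theorem}\label{thm:ring}
There are linear isomorphisms $\sigma_{\tg}\colon H(F^g)\to H(F)$, one for each $\tg\in\tPi$, such that
\begin{equation}\label{eq:pairing}
\int_{F^g}a\cup b=(\sigma_{\tg}a,\ \sigma_{\tg^{-1}}b)_F
\end{equation}
and such that the map
\[
\sigma\colon H(X)\to H(F)\otimes\C[\tPi]^{\tPi},\qquad
\sigma(a)=\frac1{|Z|}\sum_{\tg\in\tPi}\sigma_{\tg}(a_g)\otimes\tg
\]
is injective and multiplicative for the quantum products. Each $\sigma_{\tg}$ intertwines $(c_1(X)\star)$ with $(c_1(F)\star)$. If $Z$ is trivial, $\sigma$ is an isomorphism of algebras.
\end{theorem}

Here $\C[\tPi]^{\tPi}$ is the centre of the group algebra. The map $\sigma$ need not preserve the unit when $Z$ is non-trivial. The proof is completed in \S\ref{subsec:ringproof}.

\subsection{Counting sections}\label{subsec:sections}
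Take $g_1,\dots,g_l\in\Pi$ of orders $m_1,\dots,m_l$. Let $C$ be $\PP^1$ with orbifold points $x_j$ of order $m_j$, and let $\cE\to C$ be the $F$-bundle associated with a principal $G/Z$-bundle. Suppose that the fibre over $x_j$ is identified with $[F/\mu_{m_j}]$, where the generator which rotates $T_{x_j}C$ by $e^{2\pi\iu/m_j}$ acts as $g_j$.

For $a_j\in H(F^{g_j})$, let $\Ang{a_1,\dots,a_l}_{\cE}$ be the sum over all section classes of the genus-zero Gromov--Witten invariants of $\cE$ in which the $j$th marking lies over $x_j$, in the sector of this generator, and carries the class $a_j$. The sum is finite by a dimension count, since $-K_F$ is ample. We normalize by a factor depending only on the $m_j$, so that the count is $1$ when $F$ is a point. These numbers have three standard properties.

\smallskip
\noindent(1) \emph{Deformation.} They are constant in connected families of such bundles.

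\smallskip
\noindent(2) \emph{Gluing.} Suppose that $C$ degenerates to two curves meeting at an ordinary node, and that $\cE$ degenerates accordingly. Then the count is obtained from the counts for the two pieces, each with an additional ordinary marking at the node, by contracting with the Poincar\'e pairing of $F$. This is the rule of \cite{McDuff}. It is the case of the degeneration formula \cite{AF} in which the only contact order is one.

\smallskip
\noindent(3) \emph{Flat bundles.} For $g_1g_2g_3=1$, let $\widetilde C\to\PP^1$ be the $\Pi$-cover with these monodromies, and put $\cE(g_1,g_2,g_3)=[(F\times\widetilde C)/\Pi]$. Then for $a,b,c\in H(X)$,
\begin{equation}\label{eq:flat}
(a\star b,c)_X=\frac1{|\Pi|}\sum_{g_1g_2g_3=1}\Ang{a_{g_1},b_{g_2},c_{g_3}}_{\cE(g_1,g_2,g_3)}.
\end{equation}
Indeed, by the product formula the left-hand side counts maps to $X\times\PP^1$ of degree one over $\PP^1$, with markings over three fixed points. Such a map determines a $\Pi$-cover of $\PP^1$, and once the cover is fixed it is a stable section of $\cE(g_1,g_2,g_3)$. The obstruction theories agree because $B\Pi$ has no tangent space. The factor $1/|\Pi|$ accounts for isomorphisms of covers.

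\subsection{Seidel maps of rational cocharacters}\label{subsec:Seidel}
Let $g\in\Pi$ have order $m$. Choose a maximal torus $\TT\subset G$ containing $\tg$, and a rational cocharacter $\theta\in\Lie\TT$ with
\[
\tg=\exp(-2\pi\iu\theta).
\]
Then $m\theta$ is a cocharacter of $\TT/Z$.

Let $P$ be a $G$-bundle on $\PP^1$, trivialized on a disc $D$ with coordinate $t$ centred at $x$. Let $\widetilde D$ be the disc with coordinate $v=t^{1/m}$. The \emph{modification by $\theta$ at $x$} of the bundle $P\times_GF$ is obtained by replacing $F\times D$ with $[(F\times\widetilde D)/\mu_m]$. Here the generator acts by $(y,v)\mapsto(gy,e^{2\pi\iu/m}v)$, and the gluing map is $(y,v)\mapsto(v^{m\theta}y,v^m)$. The result, together with the identification of its fibre over $x$, depends only on a finite jet of the trivialization.

Modifying the trivial bundle at $\infty$ gives the bundle
\begin{equation}\label{eq:Seidel}
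\cE_\theta=\bigl[(F\times(\C^2\setminus0))/\C^\times\bigr],\qquad
u\cdot(y,v_1,v_2)=(u^{-m\theta}y,\,uv_1,\,u^mv_2)
\end{equation}
over $\PP(1,m)$. Its fibre over $0=[1:0]$ is $F$, and its fibre over $\infty=[0:1]$ is $[F/\langle g\rangle]$. Define $\sigma_\theta\colon H(F^g)\to H(F)$ by
\[
(\sigma_\theta a,b)_F=\Ang{a,b}_{\cE_\theta},
\]
with $a$ inserted over $\infty$ and $b$ over $0$. For $g=1$ and $\theta=0$ this is the identity.

\begin{proposition}\label{prop:three}
Let $\tg_1\tg_2\tg_3=1$ in $\tPi$, and write $\tg_j=\exp(-2\pi\iu\theta_j)$. The $\theta_j$ are allowed to lie in different tori. Then
\[
\Ang{a_1,a_2,a_3}_{\cE(g_1,g_2,g_3)}=(\sigma_{\theta_1}a_1\star\sigma_{\theta_2}a_2,\ \sigma_{\theta_3}a_3)_F.
\]
\end{proposition}

\begin{proof}
The lifts $\tg_j$ define a flat $G$-bundle on $\PP^1\setminus\{x_1,x_2,x_3\}$. Near $x_j$, the change of frame $t^{\theta_j}$ turns a multivalued flat frame into a single-valued one. Use these frames to extend the bundle to a $G$-bundle $P$ on $\PP^1$, trivialized near each $x_j$. By construction, $\cE(g_1,g_2,g_3)$ is the modification of $P\times_GF$ by $\theta_j$ at $x_j$ for $j=1,2,3$.

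The stack of $G$-bundles on $\PP^1$ is smooth, and it is connected because $G$ is simply connected \cite{DS}. The jets of trivializations at the three points form a torsor over this stack under a connected group. By property (1), we may therefore replace $P$ with the trivial bundle and use its constant trivialization at each point.

Now blow up the three points $(x_j,0)$ in $\PP^1\times\C$. Modify the trivial bundle by $\theta_j$ along the strict transform of $\{x_j\}\times\C$, using its local equation $t/\varepsilon$, where $\varepsilon$ is the coordinate on $\C$. The general member of this family is the bundle just described. The special member is $F\times\PP^1$ with $\cE_{\theta_1},\cE_{\theta_2},\cE_{\theta_3}$ attached along three fibres. The formula follows from property (2), together with property (3) for the trivial group.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ring}}\label{subsec:ringproof}
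Apply Proposition \ref{prop:three} with $\tg_1=\tg$, $\tg_2=\tg^{-1}$, $\tg_3=1$, $\theta_3=0$ and $a_3=1$. By \eqref{eq:flat} and the unit axiom for $[F/\langle g\rangle]$, we get
\[
\int_{F^g}a\cup b=(\sigma_{\theta_1}a,\sigma_{\theta_2}b)_F.
\]
Hence every $\sigma_\theta$ is injective. The smooth projective varieties $F$ and $F^g$ are equivariantly formal for $\TT$ and have the same fixed locus, so $\dim H(F^g)=\dim H(F^{\TT})=\dim H(F)$. Thus $\sigma_\theta$ is bijective. Keeping $\theta_2$ fixed in the last identity, we see that $\sigma_{\theta_1}$ depends only on $\tg$. We denote it by $\sigma_{\tg}$, and \eqref{eq:pairing} holds.

The connected group $G$ acts trivially on $H(F)$. Hence $\sigma_{\tilde h\tg\tilde h^{-1}}(h_*a)=\sigma_{\tg}(a)$ for $\tilde h\in\tPi$. It follows that $\sigma$ takes values in the stated space, that it is injective, and that it is bijective when $Z$ is trivial.

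For $a\in H(F^g)$ and $b\in H(F^h)$, define $a\star b\in H(F^{gh})$ by
\[
\int_{F^{gh}}(a\star b)\cup c=\Ang{a,b,c}_{\cE(g,h,(gh)^{-1})}.
\]
By \eqref{eq:flat}, this product restricts to the quantum product on $H(X)$. Proposition \ref{prop:three} and \eqref{eq:pairing} give
\[
\sigma_{\tg\tilde h}(a\star b)=\sigma_{\tg}(a)\star\sigma_{\tilde h}(b).
\]
Sum this identity over all $\tg$ and $\tilde h$. Each lift of $gh$ arises from $|Z|$ pairs of lifts of $g$ and $h$, so $\sigma$ is multiplicative. Taking $\tg=1$ and $a=c_1(F)$ proves the assertion about $c_1$. \qed

\section{Shift operators and the Gamma class}\label{sec:shift}

From now on we assume that a maximal torus $\TT\subset G$ has finitely many fixed points in $F$. This holds for flag varieties.

\subsection{Equivariant flat sections}
Let $\eta\in\Lie\TT$ be the equivariant parameter, and put $s=\eta/z$. By lifting a homogeneous basis of $H(F)$ to $H_G(F)$, we identify the specialization of $H_{\TT}(F)$ at any value of $\eta$ with $H(F)$. For $g$ acting through $\TT/Z$, we trivialize $H_{\TT}(F^g)$ similarly by homogeneous lifts.

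Let $S_F(\eta,z)$ and $S_g(\eta,z)$ be the $\TT$-equivariant versions of \eqref{eq:S} for $F$ and for the sector $g$ of $[F/\langle g\rangle]$. If a curve of class $d$ is weighted by $Q^{c_1\cdot d}$, these series solve linear differential equations in $Q^{1/m}$ with polynomial coefficients and a regular singular point at $Q=0$. By the Frobenius method they converge for all $Q$ when $s$ is generic or small. We set $Q=1$. The resulting operators are meromorphic in $s$ and holomorphic near $s=0$.

Let $E$ be a $\TT$-equivariant bundle, and let $E_p(s)$ be the trace of $\exp(2\pi\iu s)$ on its fibre at a fixed point $p$. Define $\cl(E)$ by its restrictions
\[
\cl(E)|_p=(2\pi)^{-n/2}E_p(s)\prod_{w}z^{w(s)+\frac12}\,\Gamma(1+w(s)),
\]
where $w$ runs over the weights of $T_pF$. This is the equivariant version of the class $(2\pi)^{-n/2}z^{-\mu}z^\rho\,\Gg_F\Ch(E)$. We put
\[
\Phi_{\TT}(E)(s,z)=S_F(sz,z)\cl(E).
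\]

Now let $\tg=\exp(-2\pi\iu\theta)$ with $\theta$ rational. Define a class $\cl_\theta(E)$ on $F^g$, with equivariant parameter
\[
\eta'=\eta-\theta z,
\]
by the formula
\[
\cl_\theta(E)|_p=(2\pi)^{-n/2}E_p(s)\prod_w z^{w(s)+\frac12-\lceil w(\theta)\rceil}\,\Gamma\bigl(1+w(s)-\lceil w(\theta)\rceil\bigr).
\]
On the tangent direction of weight $w$, the element $g$ acts by $e^{2\pi\iu f}$ with $f=\lceil w(\theta)\rceil-w(\theta)$. The corresponding factor equals $z^{\delta/z+\frac12-f}\Gamma(1-f+\delta/z)$ with $\delta=w(\eta')$. Moreover $\exp(2\pi\iu s)=\tg^{-1}\exp(2\pi\iu\eta'/z)$. Comparing with \eqref{eq:Gamma}, we see that $\cl_\theta(E)$ is the $\TT$-equivariant version of the $g$-component of $(2\pi)^{-n/2}z^{-\mu}z^\rho\,\Gg_X\Ch(E)$, where $E$ is decomposed under $\tg$. In particular it is holomorphic near $s=\theta$. Write
\[
\Phi_{\tg}(E)=S_g(0,z)\cl_\theta(E)\big|_{s=\theta}.
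\]
Suppose that $E$ is $G$-equivariant, that $R$ is a representation of $\tPi$, and that $Z$ acts trivially on $E\otimes R$. Then $E\otimes R$ is a bundle on $X$, and
\begin{equation}\label{eq:component}
\Phi(E\otimes R)_g=\tr_R(\tg^{-1})\,\Phi_{\tg}(E).
\end{equation}

\subsection{The shift operator}

\begin{proposition}\label{prop:shift}
There is a matrix $\Sh_\theta(\eta,z)\colon H(F^g)\to H(F)$, polynomial in $(\eta,z)$, such that $\Sh_\theta(0,0)=\sigma_{\tg}$ and
\begin{equation}\label{eq:shift}
\Phi_{\TT}(E)(s,z)=\Sh_\theta(sz,z)\,S_g\bigl((s-\theta)z,z\bigr)\cl_\theta(E).
\end{equation}
In particular $\Phi_{\TT}(E)$ is holomorphic at $s=\theta$, and
\[
\Phi_{\TT}(E)(\theta,z)=\Sh_\theta(\theta z,z)\,\Phi_{\tg}(E).
\]
\end{proposition}

\begin{proof}
Let $\TT\times\C^\times$ act on the space $\cE_\theta$ of \eqref{eq:Seidel}. The first factor acts on $F$, and the second acts on $v_2$ with weight $-z$. The tangent line of the base at $0$ then has weight $-z$, and the tangent line of the coarse base at $\infty$ has weight $z$. On the fibre over $0$ the equivariant parameter of $F$ is $\eta$. On the fibre over $\infty$ it is $\eta'=\eta-\theta z$.

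Define $\Sh_\theta$ in the same way as $\sigma_\theta$, but with equivariant invariants. The moduli spaces are proper, so the contribution of each section class is a polynomial in $(\eta,z)$. Its degree is the total degree of the insertions minus the virtual dimension. Only finitely many section classes make this number non-negative. Hence $\Sh_\theta$ is polynomial, and its constant term is $\sigma_{\tg}$.

We compute $\Sh_\theta$ by virtual localization \cite{GP,Liu}. A fixed stable map consists of the section $\{p\}\times\PP(1,m)$ for some $p\in F^{\TT}$, with stable maps to the two special fibres possibly attached. The normal bundle $N_p$ of this section is a sum of line bundles, one of degree $-w(\theta)$ for each weight $w$ of $T_pF$. For such a line bundle, the weights of $H^0$ are $w(\eta)+jz$ for integers $0\le j\le-w(\theta)$. The weights of $H^1$ are $w(\eta)+jz$ for integers $-w(\theta)<j<0$. Therefore
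\[
\Delta_p:=\frac{e(T_pF)\,e(H^1(N_p))}{e(H^0(N_p))}
=\prod_w z^{\lceil w(\theta)\rceil}\frac{\Gamma(1+w(s))}{\Gamma(1+w(s)-\lceil w(\theta)\rceil)}.
\]

The contributions of the two special fibres are the same as for a graph space. Smoothing the node over $0$ gives the factor $1/(-z-\psi)$. Thus the sum over all curves attached there, with insertion $b$, equals $(S_F(\eta,z)[p],b)_F$. Over $\infty$ the factor is $1/(z-\psi)$, and the node lies in the sector $g^{-1}$. The sum with insertion $a$ is
\[
\int_{F^g}\bigl(S_{g^{-1}}(\eta',-z)[p]\bigr)\cup a=\bigl(S_g(\eta',z)^{-1}a\bigr)\big|_p,
\]
because $S(-z)$ is adjoint to $S(z)^{-1}$. Here $[p]$ denotes the class of the point in $F$ or in $F^g$ respectively. Altogether,
\[
(\Sh_\theta a,b)_F=\sum_p\,(S_F(\eta,z)[p],b)_F\ \frac{\Delta_p}{e(T_pF)}\ \bigl(S_g(\eta',z)^{-1}a\bigr)\big|_p .
\]
This identity holds first as a series in $Q$, with the factor $Q^{-\sum_w w(\theta)}$ in the term of $p$, and then at $Q=1$ by convergence. It says that
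\[
\Sh_\theta\,S_g(\eta',z)=S_F(\eta,z)\,\Delta,
\]
where $\Delta$ multiplies the restriction to $p$ by $\Delta_p$. Since $\Delta\cl_\theta(E)=\cl(E)$, we obtain \eqref{eq:shift}. Its right-hand side is holomorphic at $s=\theta$.
\end{proof}

\subsection{Transfer of asymptotics}

\begin{definition}
Let $E$ be a $G$-equivariant bundle on $F$, and let $u\in\C$ and $\Psi\in H(F)$. We say that $E$ has \emph{equivariant asymptotics} $e^{-u/z}\Psi$ along a ray if, for every rational $\theta\in\Lie\TT$,
\[
e^{u/z}\,\Phi_{\TT}(E)(\theta,z)\to\Psi\qquad\text{as $z\to0$ along that ray.}
\]
\end{definition}

Maximal tori are conjugate, so this does not depend on $\TT$. Note that the limit is required to be the same for all $\theta$. For an irreducible representation $R$ of $\tPi$, let $e_R\in\C[\tPi]$ be the corresponding primitive central idempotent.

\begin{corollary}\label{cor:transfer}
Suppose that $E$ has equivariant asymptotics $e^{-u/z}\Psi$ along a ray, with $(\Psi,\Psi)_F=1$. Let $R$ be an irreducible representation of $\tPi$ such that $Z$ acts trivially on $E\otimes R$. Then along this ray $e^{u/z}\Phi(E\otimes R)$ converges to a class $\Psi_R\in H(X)$ with
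\[
\sigma(\Psi_R)=\frac{|\Pi|}{\dim R}\,\Psi\otimes e_R,\qquad(\Psi_R,\Psi_R)_X=1.
\]
\end{corollary}

\begin{proof}
Given $\tg$, choose $\TT$ and $\theta$ as in \S\ref{subsec:Seidel}. As $z\to0$, the matrix $\Sh_\theta(\theta z,z)$ tends to the invertible matrix $\sigma_{\tg}$. By Proposition \ref{prop:shift} and \eqref{eq:component}, the limit exists and has components
\[
(\Psi_R)_g=\tr_R(\tg^{-1})\,\sigma_{\tg}^{-1}(\Psi).
\]
The first formula follows from $e_R=(\dim R/|\tPi|)\sum_{\tg}\tr_R(\tg^{-1})\tg$. By \eqref{eq:pairing} and the orthogonality of characters,
\[
(\Psi_R,\Psi_R)_X=\frac1{|\tPi|}\sum_{\tg}\tr_R(\tg^{-1})\tr_R(\tg)=1.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:transfer}
Suppose that the quantum product of $F$ is semisimple, with normalized idempotents $\Psi_i$ and eigenvalues $u_i$, and let $\phi$ be an admissible phase. Suppose that $F$ has a full exceptional collection of $G$-equivariant bundles $K_i$ such that $K_i$ has equivariant asymptotics $e^{-u_i/z}\Psi_i$ along $\arg z=\phi+\frac\pi2$. Then the quantum product of $X$ is semisimple, and Gamma Conjecture II holds for $X$. The asymptotic basis of phase $\phi$ is given by a mutation of $\{K_i\otimes R\}$, where $R$ runs over the irreducible representations of $\tPi$ such that $Z$ acts trivially on $K_i\otimes R$.
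\end{theorem}

\begin{proof}
We first recall why these bundles form a full exceptional collection on $X$ (cf.\ \cite{Elagin}). The group $Z$ acts on the simple bundle $K_i$ by a character, and
\[
\Ext^\bullet_X(K_i\otimes R,K_j\otimes R')=\Hom_{\tPi}\bigl(R,\ \Ext^\bullet_F(K_i,K_j)\otimes R'\bigr).
\]
Hence the collection is exceptional. If an object $B$ is right orthogonal to it, the representation $\Ext^\bullet_F(K_i,B)$ has no irreducible constituent, so it vanishes for all $i$. Thus $B=0$.

By \cite{Vistoli}, $K(X)\otimes\C$ is isomorphic to $(\bigoplus_gK(F^g)\otimes\C)^\Pi$. Each $F^g$ has a torus action with finitely many fixed points, hence a cell decomposition. So the collection has $\dim H(X)$ members.

Corollary \ref{cor:transfer} gives a class $\Psi_{i,R}$ of norm one for each member. Its image under $\sigma$ is a non-zero multiple of $\Psi_i\otimes e_R$. By Theorem \ref{thm:ring}, the $\Psi_{i,R}$ are non-zero multiples of idempotents whose pairwise products vanish, and $c_1(X)\star\Psi_{i,R}=u_i\Psi_{i,R}$. Their number is $\dim H(X)$. So the product is semisimple and they are its normalized idempotents. Lemma \ref{lem:ray} now applies.
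\end{proof}

\section{Gamma Conjecture I for quotients of flag varieties}\label{sec:I}

\subsection{Statement}

\begin{theorem}\label{thm:I}
Let $G$ be simple with centre $Z$, let $F=G/P$, and let $\Pi\to G/Z$ be a homomorphism from a finite group. Then $(c_1(X)\star)$ and $(c_1(F)\star)$ have the same set of eigenvalues, and $X=[F/\Pi]$ satisfies Gamma Conjecture I in the sense of \S\ref{subsec:conj}.
\end{theorem}

\subsection{The equivariant structure sheaf}
Let $T$ be the spectral radius of $(c_1(F)\star)$. It is a simple eigenvalue by \cite{CheongLi}. Chow \cite{Chow} proved Gamma Conjecture I for $F$. By \cite[\S3.4]{GGI}, it follows that $e^{T/z}\Phi(\cO_F)$ converges, as $z\to+0$, to a $T$-eigenvector $\Psi$ of norm one.

We use the equivariant integral formula from Chow's proof \cite[Theorem 1.11 and \S1.2]{Chow}. In coordinates on the totally positive part of the Rietsch mirror, it has the form
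\begin{equation}\label{eq:Chow}
\Phi_{\TT}(\cO)(s,z)=(2\pi z)^{-n/2}\int_{\R_{>0}^n}e^{-f/z}\,\gamma^{s}\,\varpi(sz,z),\qquad z>0.
\end{equation}
Here $f$ is a Laurent polynomial with positive coefficients. It has a unique critical point $y_0$ in $\R_{>0}^n$, which is non-degenerate and satisfies $f(y_0)=T$. The algebraic map $\gamma$ takes values in the positive part of the dual torus, and $\varpi(\eta,z)$ is an algebraic $n$-form with values in $H(F)$ which is polynomial in $(\eta,z)$. The right-hand side is entire in $s$, so the identity for small $s$ implies it for all $s$.

\begin{lemma}\label{lem:O}
The bundle $\cO$ has equivariant asymptotics $e^{-T/z}\Psi$ along $\arg z=0$.
\end{lemma}

\begin{proof}
Laplace's method applied to \eqref{eq:Chow} shows that the limit of $e^{T/z}\Phi_{\TT}(\cO)(\theta,z)$ is $\gamma(y_0)^\theta$ times its value for $\theta=0$. So it equals $e^{\ell(\theta)}\Psi$ for a linear form $\ell$ on $\Lie\TT$. Since $\cO$ is $G$-equivariant, $\Phi_{\TT}(\cO)$ is invariant under the Weyl group, and so is $\ell$. As $G$ is semisimple, $\ell=0$.
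\end{proof}

\subsection{Proof of Theorem \ref{thm:I}}
By Theorem \ref{thm:ring}, the action of $(c_1(X)\star)$ on each $H(F^g)$ is conjugate to $(c_1(F)\star)$. The untwisted sector $H(F)$ is contained in $H(X)$. Hence the two sets of eigenvalues agree.

The generalized $T$-eigenspace in each $H(F^g)$ is a line. So the multiplicity of $T$ on $H(X)$ is at most the number $c$ of conjugacy classes of $\Pi$. Apply Lemma \ref{lem:O} and Corollary \ref{cor:transfer} to the $c$ irreducible representations $R$ of $\Pi$. The sections $\Phi(\cO\otimes R)$ lie in $\cA$, and their leading terms $\Psi_R$ are linearly independent $T$-eigenvectors. Thus the multiplicity is $c$, and $\dim\cA\ge c$.

Every other eigenvalue has real part less than $T$. The block diagonalization of the connection along $\R_{>0}$ in \cite[\S\S3.2--3.3]{GGI} therefore shows that a section in $\cA$ has no component in the blocks of the other eigenvalues. Hence $\dim\cA\le c$. \qed

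\section{Gamma conjectures for quotients of Grassmannians}\label{sec:G}

\subsection{Statement}
In this section $G=SL_N$, $Z=\mu_N$ and $\GG=G(r,N)$. By Kapranov's theorem \cite{Kapranov}, for each $k\in\Z$ the $G$-equivariant bundles
\[
K_\nu=S^\nu U^*\otimes\cO(k),\qquad N-r\ge\nu_1\ge\dots\ge\nu_r\ge0,
\]
form a full exceptional collection on $\GG$.

\begin{theorem}\label{thm:G}
For any homomorphism from a finite group $\Pi$ to $PGL_N$, the quantum product of $X=[\GG/\Pi]$ is semisimple, and Gamma Conjectures I and II hold for $X$. Given an admissible phase $\phi$, choose $k$ so that
\begin{equation}\label{eq:window}
\Bigl|\frac{(r-1)\pi-2\pi j}{N}-\phi-\frac\pi2\Bigr|\le\pi\qquad\text{for }k\le j\le k+N-1.
\end{equation}
Then the asymptotic basis is given by a mutation of $\{K_\nu\otimes R\}$, where $R$ runs over the irreducible representations of $\tPi$ such that $\mu_N$ acts trivially on $K_\nu\otimes R$.
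\end{theorem}

Such a $k$ exists, since a closed interval of length $2\pi$ contains $N$ consecutive terms of any arithmetic progression of step $2\pi/N$.

\begin{corollary}
Dubrovin's conjecture holds for $X$: the quantum product is semisimple, $X$ has a full exceptional collection, and the Stokes matrix is the matrix of Euler pairings of such a collection.
\end{corollary}

The corollary follows from the theorem and \eqref{eq:Euler}. Gamma Conjecture I is a case of Theorem \ref{thm:I}. For the rest, we verify the hypothesis of Theorem \ref{thm:transfer}.

\subsection{Equivariant solutions for projective space}\label{subsec:P}
Let $\PP=\PP^{N-1}$. Let $\eta_i=s_iz$ be the weights of $\C^N$, so that $\sum_is_i=0$, and let $x$ be the equivariant first Chern class of $\cO(1)$. With quantum parameter $q$, we have $x\star x^a=x^{a+1}$ for $a<N-1$, and the quantum relation is $\prod_i(x+\eta_i)=q$. For $t\in\C$ and $j\in\Z$, put
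\[
Y_j=S_{\PP}(sz,z)\big|_{q=e^t}\ e^{-tx/z}\cl(\cO(j)).
\]
This solves $z\partial_tY_j=-x\star Y_j$.

Let $M(\zeta)$ be the Meijer function $G^{N,0}_{0,N}(\zeta\,|\,s_1,\dots,s_N)$, that is,
\[
M(\zeta)=\frac1{2\pi\iu}\int\prod_{i=1}^N\Gamma(v+s_i)\,\zeta^{-v}\,dv,
\]
where the contour comes from $-\infty$ and encircles all the poles. It is entire in $s$ and in $\log\zeta$. We claim that, with $\log\zeta=t-2\pi\iu j-N\log z$,
\begin{equation}\label{eq:Meijer}
(x^a,Y_j)_{\PP}=(2\pi z)^{-\frac{N-1}2}\,(-z\zeta\partial_\zeta)^aM(\zeta),\qquad0\le a\le N-1.
\end{equation}
It suffices to treat $a=0$ and generic $s$. Both sides then satisfy $\prod_i(-\partial_t+s_i)y=e^tz^{-N}y$. Their leading Frobenius coefficients agree, because the residue at $v=-s_i$ is the contribution of the $i$th fixed point to $(1,e^{-tx/z}\cl(\cO(j)))_{\PP}$. This proves \eqref{eq:Meijer}.

For $N\ge2$, the classical asymptotic expansion \cite[\S5.7]{Luke} reads
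\[
M(\zeta)=\frac{(2\pi)^{\frac{N-1}2}}{\sqrt N}\ \zeta^{\frac1N(\frac{1-N}2+\sum_is_i)}\ e^{-N\zeta^{1/N}}\bigl(1+O(\zeta^{-1/N})\bigr)
\]
as $\zeta\to\infty$ in closed subsectors of $|\arg\zeta|<(N+1)\pi$. It may be differentiated there. Since $\sum_is_i=0$, the leading term does not depend on $s$.

Set $\log\xi_j=(t-2\pi\iu j)/N$. If $|\arg\xi_j-\arg z|\le\pi$, then \eqref{eq:Meijer} gives
\[
e^{N\xi_j/z}(x^a,Y_j)_{\PP}\to\frac{\xi_j^a}{\sqrt N\,\xi_j^{(N-1)/2}}\qquad\text{as }z\to0.
\]
The right-hand side is $(x^a,\Psi^{\PP}_j)_{\PP}$, where $\Psi^{\PP}_j$ is the normalized idempotent of the non-equivariant product at $q=e^t$ on which $(x\star)$ acts by $\xi_j$. For fixed $s$, the equivariant pairing at $\eta=sz$ tends to the ordinary one. Hence, for every $s$,
\begin{equation}\label{eq:asympP}
e^{N\xi_j/z}\,Y_j\to\Psi^{\PP}_j\qquad\text{as $z\to0$ with }|\arg\xi_j-\arg z|\le\pi.
\end{equation}

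\subsection{Equivariant quantum Satake}\label{subsec:Satake}
Let $x_1,\dots,x_r$ be the equivariant Chern roots of $U^*$, and put $H=x_1+\dots+x_r$ and $\kappa=\binom r2$. The Satake map
\[
\Sat\colon\wedge^rH_{\TT}(\PP)\to H_{\TT}(\GG),\qquad
f_1\wedge\dots\wedge f_r\mapsto\frac{\det(f_b(x_a))}{\prod_{a<b}(x_a-x_b)}
\]
is an isomorphism of modules over the equivariant parameters. It intertwines the derivation induced by $(x\cup)$ with $(H\cup)$.

By the equivariant quantum Chevalley formula \cite{Mihalcea}, the quantum correction to $(H\cup)$ in the equivariant Schubert basis is the same as in the non-equivariant case. Equivariant Schubert classes are the images under $\Sat$ of wedges of monic polynomials. As in \cite[\S6.2]{GGI}, it follows that $(H\star)$ at the parameter $q$ is the derivation induced by $(x\star)$ at $(-1)^{r-1}q$. For generic $s$ the fundamental solutions are the unique series of the form $1+O(q)$ solving the respective equations. Therefore
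\begin{equation}\label{eq:wedgeS}
S_{\GG}(\eta,z)\big|_{q=1}\circ\Sat=\Sat\circ\wedge^rS_{\PP}(\eta,z)\big|_{q=(-1)^{r-1}}.
\end{equation}

\begin{lemma}\label{lem:wedge}
Take $t=(r-1)\pi\iu$ and put $j_b=k+\nu_b+r-b$ for $1\le b\le r$. Then
\[
\Phi_{\TT}(K_\nu)=\iu^{-\kappa}\Sat(Y_{j_1}\wedge\dots\wedge Y_{j_r}).
\]
\end{lemma}

\begin{proof}
This is the equivariant form of the calculation in \cite[\S6.5]{GGI}. Write $\alpha_a=x_a/z$. In equivariant $K$-theory we have $T\GG=U^*\otimes\C^N-U^*\otimes U$. By the Weyl character formula,
\[
\cl(K_\nu)=\Bigl(\frac z{2\pi}\Bigr)^{\frac{r(N-r)}2}z^{NH/z}\,
\frac{\prod_{a,i}\Gamma(1+\alpha_a+s_i)}{\prod_{a\ne b}\Gamma(1+\alpha_a-\alpha_b)}\cdot
\frac{\det(e^{2\pi\iu j_b\alpha_a})}{\prod_{a<b}(e^{2\pi\iu\alpha_a}-e^{2\pi\iu\alpha_b})}.
\]
The reflection formula for $\Gamma$ shows that the product of the two denominators is
\[
(2\pi\iu)^{\kappa}\,e^{tH/z}\,z^{-\kappa}\prod_{a<b}(x_a-x_b).
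\]
On the other hand,
\[
\cl(\cO(j))=\Bigl(\frac z{2\pi}\Bigr)^{\frac{N-1}2}z^{Nx/z}e^{2\pi\iu jx/z}\prod_i\Gamma(1+x/z+s_i).
\]
Since $r(N-r)/2+\kappa=r(N-1)/2$, we conclude that
\[
\cl(K_\nu)=\iu^{-\kappa}\Sat\bigl(e^{-tx/z}\cl(\cO(j_1))\wedge\dots\wedge e^{-tx/z}\cl(\cO(j_r))\bigr).
\]
Now apply \eqref{eq:wedgeS}.
\end{proof}

\subsection{Proof of Gamma Conjecture II}
As $\nu$ varies, $\{j_1,\dots,j_r\}$ runs over all subsets of $\{k,\dots,k+N-1\}$ with $r$ elements. By \cite[\S\S6.2--6.4]{GGI}, the quantum product of $\GG$ is semisimple, and its normalized idempotents and eigenvalues are
\[
\Psi_\nu=\iu^{-\kappa}\Sat\bigl(\Psi^{\PP}_{j_1}\wedge\dots\wedge\Psi^{\PP}_{j_r}\bigr),\qquad
u_\nu=N(\xi_{j_1}+\dots+\xi_{j_r}),
\]
with $t=(r-1)\pi\iu$. Condition \eqref{eq:window} says that \eqref{eq:asympP} applies to all of $Y_k,\dots,Y_{k+N-1}$ along the ray $\arg z=\phi+\frac\pi2$. The map $\Sat$ at $\eta=\theta z$ tends to the ordinary Satake map as $z\to0$. By Lemma \ref{lem:wedge}, $K_\nu$ has equivariant asymptotics $e^{-u_\nu/z}\Psi_\nu$ along this ray.

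The eigenvalues for $X$ and for $\GG$ agree by Theorem \ref{thm:I}, so they have the same admissible phases. Theorem \ref{thm:transfer} now gives the remaining assertions of Theorem \ref{thm:G}. \qed

\begin{remark}
Take $\GG=\PP^1$, $\phi=-\pi/2$ and $k=0$. The eigenvalues are $2$ and $-2$, carried by the bundles $\cO\otimes R$ and $\cO(1)\otimes R'$ respectively, and no mutation is needed in Lemma \ref{lem:ray}. The off-diagonal Stokes multipliers are $\dim\Hom_{\tPi}(R,\C^2\otimes R')$. For $\Pi\subset PGL_2$ they are the edge multiplicities of the McKay graph of $\tPi$, an affine Dynkin diagram. For the icosahedral group the eigenvalue $T=2$ has multiplicity five, and the graph is $\widetilde E_8$.
\end{remark}

\end{document}
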